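\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques0}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title[Austere Submanifolds and Area-Minimizing Cones]
{Austere Submanifolds, Normal Holonomy and Area-Minimizing Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{53C42, 53C40, 53C29, 49Q05.}
\keywords{austere submanifold, normal holonomy, isoparametric foliation,
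area-minimizing cone.}

\begin{document}

\begin{abstract}
Starting from the austere matrices of Ge and Zhou, we prove a local theorem of
Berger type. An irreducible austere submanifold of Euclidean space of
codimension at least two either has transitive normal holonomy, or is a piece of
an algebraic cone determined by an isoparametric foliation and an involution of
its mirrors. Neither completeness nor symmetry is assumed. Those with flat
normal bundle are the three families of Ge and Zhou, four exceptional cones, and
higher rank analogues of the Simons cone. We also determine exactly which cones
in this list are area-minimizing. In particular, for every $n\geq3$ the cone of
austere Hermitian $n\times n$ matrices is area-minimizing over the quaternions
and unstable over the real and complex numbers, which answers a question of Ge
and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

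A submanifold is called austere when the spectrum of each of its shape
operators, counted with multiplicity, is symmetric about zero. Harvey-Lawson
\cite{HL} showed that in Euclidean space this is the condition for the conormal
bundle to be special Lagrangian. Minimal surfaces and complex submanifolds are
austere, and a submanifold of a sphere is austere exactly when the cone over it
is. From dimension three on the condition is overdetermined, and the basic
problem is to find its solutions.

Bryant \cite{Bryant} began the local classification with dimension three.
Ionel-Ivey \cite{II} obtained partial results in dimension four, and
Dajczer-Florit \cite{DF} treated Gauss maps of rank two. Ikawa-Sakai-Tasaki
\cite{IST} listed the austere orbits of irreducible $s$-representations, that
is, of isotropy representations of irreducible symmetric spaces. We refer to
\cite{GZsurvey} for a survey.

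Ge-Zhou \cite{GZ} found examples of another kind. Let $E(n,\F)$ be the space of
traceless Hermitian $n\times n$ matrices over $\F=\R,\mathbb{C},\mathbb{H}$, and
let
$$X_{n,\F}:=\{A\in E(n,\F): A\ \mbox{and}\ -A\ \mbox{have the same eigenvalues}\},$$
where eigenvalues are counted with multiplicity. They proved that an open dense
part of this cone is austere, has codimension $[\frac{n-1}2]$, and has flat
normal bundle. For $n=3$ its link is a minimal isoparametric hypersurface of
Cartan, and $X_{3,\mathbb{H}}$ is known to be area-minimizing (cf.
\cite{Lawlor,TZ}). For larger $n$ the link is singular, and they asked the
following in \cite[Section 3]{GZ}.

\begin{ques0}
Does $X_{n,\mathbb{H}}$ remain area-minimizing for $n>3$?
\end{ques0}

In this paper we classify the submanifolds of this kind and answer the question.
To an isoparametric foliation and an involution $\sigma$ preserving its mirrors
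and multiplicities, we attach the union $X_\sigma$ of the leaves through the
fixed points of $\sigma$. This is an austere algebraic cone (Proposition
\ref{austere}). Our first main result is the converse (Theorem \ref{berger}):
\emph{every irreducible austere submanifold of codimension at least two whose
normal holonomy is not transitive on the unit normal sphere is a piece of some
$X_\sigma$.} The theorem is local and holds in all dimensions. When the normal
bundle is flat it yields Table \ref{list} (Theorem \ref{flat}). By taking cones,
both statements apply to submanifolds of spheres.

\begin{table}[ht!]\small
\caption{Irreducible austere submanifolds with flat normal bundle and
codimension at least two}\label{list}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Coxeter graph & Ambient space & Multiplicities & Codim. & Area-minimizing\\
\hline
$A_{n-1}$, $n\geq5$ & $E(n,\F)$ & $1,\ 2,\ 4$ & $[\frac{n-1}2]$ & iff $\F=\mathbb{H}$\\
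\hline
$F_4$ & $\R^{28},\ \R^{52}$ & $1,\ 2$ & $2$ & no\\
\hline
$E_6$ & $\R^{42},\ \R^{78}$ & $1,\ 2$ & $2$ & no\\
\hline
$\Gamma\sqcup\Gamma$, $\Gamma$ connected & $V_1\oplus V_2$ & those of $\Gamma$ & $r$ & iff all multiplicities\\
of rank $r\geq2$ & & & & are at least $3$\\
\hline
\end{tabular}
\end{table}

The closest earlier results concern complex submanifolds. For these, a Berger
type theorem was proved by Console-Di Scala-Olmos \cite{CDO} in the complete
case, and the local problem was solved by Di Scala-Vittone \cite{DV}. As in
\cite{CDO}, we use the normal holonomy theorem of Olmos \cite{Olmos} and the
holonomy tubes of Heintze-Olmos-Thorbergsson \cite{HOT}. In place of a complex
structure, we compare the Codazzi and Gauss equations of a principal normal with
those of its negative.

Our second main result gives the last column of Table \ref{list} (Theorem
\ref{minimizing}): \emph{if $\sigma$ is a diagram involution, then $X_\sigma$ is
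area-minimizing if and only if it is stable, if and only if every mirror moved
by $\sigma$ has multiplicity at least three.} Hence the answer to the Question
is yes for every $n$ (Corollary \ref{matrices}). The simplest case of the
theorem is the minimizing property of the Simons cone, due to Bombieri-De
Giorgi-Giusti \cite{BDG}.

Lawlor's curvature criterion \cite{Lawlor} is designed for cones with smooth
link. Area-minimizing real cones with singular link include the determinantal
varieties of Kerckhove-Lawlor \cite{KL}, the tensor varieties of Cui
\cite{Cui1}, and the quartic and cubic hypercones of Riedler \cite{Riedler} and
Cui \cite{Cui2}. The cone $X_{4,\mathbb{H}}$ is itself a cubic hypercone, and we
claim no priority for the cases of codimension one. We borrow from
\cite{Lawlor,KL} the idea of an area-nonincreasing retraction defined on only a
part of the space, and from the subcalibration method \cite{DP} the use of a
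divergence inequality. Our retraction comes from a flow that repels points from
all the moved mirrors at once, and its estimates do not depend on the rank.

Section \ref{sec-pre} collects background and defines $X_\sigma$, whose
austerity is checked in Section \ref{sec-basic}. The classification occupies
Section \ref{sec-class}. Section \ref{sec-min}, on area-minimization, can be
read independently of Section \ref{sec-class}.

\section{Preliminaries}\label{sec-pre}

Throughout, $V$ is a Euclidean space, submanifolds are connected, $\nu M$ is the
normal bundle of $M$, and $S_\xi$ is the shape operator. Normal holonomy means
restricted normal holonomy. We call $M\subset V$ \emph{irreducible} if no open
piece of $M$ is a product $M_1\times M_2$ with respect to an orthogonal
splitting $V=V_1\oplus V_2$ with $V_1,V_2\neq0$. A factor may be a point, so the
definition also excludes reduction of codimension.

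Let $N\subset V$ have flat normal bundle. Near each point of an open dense
subset there are a smooth orthogonal splitting $TN=E_0\oplus\cdots\oplus E_g$
and distinct normal fields $\eta_0=0,\eta_1,\dots,\eta_g$, the \emph{principal
normals}, such that $S_\xi=\ip{\eta_i}{\xi}I$ on $E_i$. The relative nullity
$E_0$ may be zero. Its leaves are open parts of affine subspaces. By the Codazzi
equation $h:=\nabla^\perp\operatorname{II}$ is totally symmetric, and for
sections $X$ of $E_i$ and $Y$ of $E_j$ we have
\begin{equation}\label{cod1}
h(X,Y,Z)=\ip XY\nabla^\perp_Z\eta_i+\ip{\nabla_ZX}{Y}(\eta_i-\eta_j).
\end{equation}
In particular, if $|X|=1$ and $Z\in E_k$ with $k\neq i$, then
\begin{equation}\label{cod2}
\nabla^\perp_Z\eta_i=\ip{\nabla_XX}{Z}(\eta_i-\eta_k).
\end{equation}

A submanifold with flat normal bundle is \emph{isoparametric} if its principal
curvatures along parallel normal fields are constant. By Terng
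\cite{Terng85,Terng87}, it is then an open part of the product of an affine
subspace and a compact isoparametric submanifold of a round sphere.

Let $P\subset V$ be compact, full and isoparametric, in a sphere about the
origin. Fix $p_0\in P$ and put $\fa:=\nu_{p_0}P$. Each $z\in\fa$ extends to a
parallel normal field $\hat z:P\to V$. Write
$$\Psi(p,z):=\hat z(p),\qquad P_z:=\hat z(P).$$
The submanifolds $P_z$ are the leaves of the \emph{isoparametric foliation}
defined by $P$, and $\dim\fa$ is its rank. We use the following facts (see
\cite{Terng85,PT,BCO}).

\begin{itemize}
\item[(I1)] There are a finite spanning set $R\subset\fa$ of unit vectors with
$\ip{\alpha}{p_0}>0$ and an orthogonal splitting
$TP=\bigoplus_{\alpha\in R}E_\alpha$ such that
$$d\hat z=\frac{\ip\alpha z}{\ip\alpha{p_0}}\,I\quad\mbox{on}\ E_\alpha.$$
The hyperplanes $\ip\alpha\cdot=0$ are the mirrors of a finite reflection group
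$W$, which preserves the multiplicities $m_\alpha:=\operatorname{rank}E_\alpha$.

\item[(I2)] The leaves cover $V$. The leaves $P_z$ and $P_{z'}$ coincide if
$z'\in Wz$ and are disjoint otherwise. For the open chamber $\mathcal C$
containing $p_0$, the map $\Psi|_{P\times\mathcal C}$ is an open embedding.
Every $W$-invariant polynomial on $\fa$ extends to a polynomial on $V$ that is
constant on the leaves.

\item[(I3)] (Slice theorem.) For $q\in P_z$, the space $\nu_qP_z$ is the union
of the spaces $\nu_pP$ with $\hat z(p)=q$. The fibre $\hat z^{-1}(q)$ is
isoparametric, and its mirrors and multiplicities are those of $P$ passing
through $z$.

\item[(I4)] The foliation is a product of foliations corresponding to the
components of the Coxeter graph of $W$. If the graph is connected and the rank
is at least three, then the leaves are the orbits of an irreducible
$s$-representation (Thorbergsson \cite{Th}).
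\end{itemize}

By (I1), the Jacobian of $\hat z$ is
$$w(z):=\prod_{\alpha\in R}\Big(\frac{\ip\alpha z}{\ip\alpha{p_0}}\Big)^{m_\alpha}.$$

\begin{defn}
An orthogonal involution $\sigma$ of $\fa$ is \emph{admissible} if it permutes
the mirrors and preserves their multiplicities, that is, if
$w\circ\sigma=\pm w$. With $L$ the fixed space of $\sigma$, we put
$$X_\sigma:=\bigcup_{z\in L}P_z.$$
If moreover $\sigma\neq I$ and $L$ meets $\mathcal C$, we call $\sigma$ a
\emph{diagram involution}.
\end{defn}

Diagram involutions correspond to the automorphisms of order two of the Coxeter
graph that preserve multiplicities.

\section{Basic properties of $X_\sigma$}\label{sec-basic}

Let $\sigma$ be admissible. Remove from $L$ all mirrors that do not contain $L$,
and let $D$ be a component of what remains. It lies in a single open face of the
mirror arrangement, and $M_D:=\Psi(P\times D)$ is a submanifold. By (I1), its
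tangent space at $\hat z(p)$ is
\begin{equation}\label{tangent}
\{\hat x(p):x\in L\}\oplus\bigoplus_{\alpha\not\perp L}E_\alpha(p).
\end{equation}
The finitely many $M_D$ have the same dimension, and their union is dense in
$X_\sigma$. We write $L^\perp$ for the orthogonal complement of $L$ in $\fa$.

\begin{prop}\label{austere}
$X_\sigma$ is a real algebraic cone, and each $M_D$ is austere. If
$\dim L^\perp\geq2$, the normal holonomy of $M_D$ is not transitive on the unit
normal sphere. If $\sigma$ is a diagram involution, then $M_D$ has flat normal
bundle and codimension $\dim L^\perp$.
\end{prop}

\begin{proof}
By (I2), $X_\sigma$ is the zero set of the extension of the polynomial
$\prod_{\gamma\in W}\operatorname{dist}(\gamma z,L)^2$.

By (I3) and (\ref{tangent}), every normal vector of $M_D$ at $q\in P_z$ has the
form $\hat v(p)$ with $\hat z(p)=q$ and $v\in L^\perp$. By (I1), its principal
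curvatures are $0$ on the first summand of (\ref{tangent}), and
\begin{equation}\label{curv}
-\ip\alpha v/\ip\alpha z\quad\mbox{on}\ E_\alpha,\qquad\alpha\not\perp L.
\end{equation}
Replacing $\alpha$ by $\pm\sigma\alpha$ changes the sign of (\ref{curv}) and
keeps the multiplicity. So $M_D$ is austere.

A curve in $M_D$ lifts to a curve $(p(t),z(t))$ with
$p'\in\bigoplus_{\alpha\not\perp L}E_\alpha$, and $\hat v(p(t))$ is parallel
along it. Hence the holonomy orbit of $\hat v(p)$ lies in $P_v$. If
$\dim L^\perp\geq2$, the unit vectors of $L^\perp$ give infinitely many leaves,
so the holonomy is not transitive. Finally, if no mirror contains $L$, the
fields $\hat v$ with $v\in L^\perp$ are parallel and span $\nu M_D$.
\end{proof}

\begin{exmp}\label{ex}
(1) The conjugacy classes in $E(n,\F)$ form an isoparametric foliation of type
$A_{n-1}$ with all multiplicities equal to $\dim_\R\F$. Here $\fa$ consists of
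the traceless real diagonal matrices. For $n\geq3$, the diagram involution
$$\sigma(\lambda_1,\dots,\lambda_n)=(-\lambda_n,\dots,-\lambda_1)$$
gives $X_\sigma=X_{n,\F}$.

(2) For $n=4$, the involution
$\lambda\mapsto(\lambda_2,\lambda_1,\lambda_4,\lambda_3)$ gives the cone over
the austere Grassmannian $\mathcal C_{4,\F}$ of \cite{GZ}.

(3) Foliate the $k\times l$ matrices over $\F$, $k<l$, by their singular values.
Changing the signs of $k-r$ coordinates of $\fa$ gives the variety of matrices
of rank at most $r$.

(4) Take isoparametric foliations of $V_1$ and $V_2$, not necessarily congruent,
and an isomorphism of their Coxeter graphs preserving multiplicities. This
identifies the two spaces $\fa$. Exchanging the factors is a diagram involution
of the product foliation, and
$$X_\sigma=\bigcup_{z\in\fa}P^1_z\times P^2_z\subset V_1\oplus V_2.$$
In rank one this is the cone $\{|x|=|y|\}\subset\R^{m+1}\oplus\R^{m+1}$. For
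$V_1=V_2=E(n,\F)$ and the identity isomorphism, it is the cone of isospectral
pairs of matrices.
\end{exmp}

\section{Austere submanifolds with non-transitive normal holonomy}\label{sec-class}

In this section $M\subset V$ is an irreducible austere submanifold of
codimension at least two whose normal holonomy is not transitive on the unit
normal sphere.

\subsection{The holonomy tube}
Since $M$ is minimal, it is real analytic. Hence its normal holonomy algebra
equals the infinitesimal holonomy algebra at every point
\cite[Chapter II, Section 10]{KN}, and we may replace $M$ by a small ball about
a point $q_0$. By \cite{Olmos}, the normal holonomy group $\Phi$ is compact and
acts on $\nu_{q_0}M$ as the sum of a trivial representation and an
$s$-representation. Let $\zeta\in\nu_{q_0}M$ be a short vector on a principal
orbit, and let $\Sigma\ni\zeta$ be the normal space of that orbit at $\zeta$.
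Then $\Sigma$ meets all orbits orthogonally and is fixed pointwise by the
isotropy group of $\zeta$. Our hypothesis says that $\dim\Sigma\geq2$.

The \emph{holonomy tube} \cite{HOT,BCO} is the submanifold
$$N:=\{q+\tau\zeta:\ \tau\ \mbox{is normal parallel transport along a path from}\
q_0\ \mbox{to}\ q\}.$$
Its tangent space is the orthogonal sum of the \emph{horizontal} space $T_qM$
and the \emph{vertical} space, which is tangent to the holonomy orbit in
$\nu_qM$. The equality of holonomy algebras above means that the horizontal
distribution is bracket generating at every point of $N$.

For $v\in\Sigma$, the field $q+\tau\zeta\mapsto\tau v$ is a well-defined
parallel normal field of $N$. These fields trivialize $\nu N$, so we regard the
principal normals $\eta_i$ of $N$ as $\Sigma$-valued functions. From now on we
freely shrink $N$ to connected open subsets, on which (\ref{cod1}) and
(\ref{cod2}) hold.

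The map $q+\tau\zeta\mapsto q+\tau v$ has differential $I-S^N_{v-\zeta}$. On the
horizontal space this equals $(I-S^M_{\tau v})(I-S^M_{\tau\zeta})^{-1}$. On the
vertical space it is linear in $v$, with eigenvalues independent of the point.
Thus
\begin{equation}\label{focal}
\det(I-S^N_{v-\zeta})=\delta(v)\,
\frac{\det(I-S^M_{\tau v})}{\det(I-S^M_{\tau\zeta})}
\end{equation}
for a fixed homogeneous polynomial $\delta$. Taking $v=0$, we also see that each
$E_i$ is of one of two types.
\begin{itemize}
\item If $\ip{\eta_i}\zeta=-1$, then $E_i$ is vertical and $\eta_i$ is constant.
\item Otherwise $E_i$ is horizontal, and $S^M_{\tau v}$ acts on it by
$\ip{\kappa_i}v$, where
$$\kappa_i:=\eta_i/(1+\ip{\eta_i}\zeta).$$
\end{itemize}
Austerity says that the polynomial $\det(I-S^M_{\tau v})$ is even in $v$. By
unique factorization, each horizontal index $i\neq0$ has a partner $i'\neq i$
with $\kappa_{i'}=-\kappa_i$.

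\subsection{The principal normals}
Put $F:=E_0^\perp\subset TN$, and $\ell_i:=\R\eta_i\subset\Sigma$ for $i\neq0$.

\begin{lem}\label{lines}
The lines $\ell_i$ are constant. If $i,k\neq0$ and $\ell_k\neq\ell_i$, then
$Z\eta_i=0$ for all $Z\in E_k$.
\end{lem}

\begin{proof}
For the first claim we may assume that $E_i$ is horizontal. Let $E_k$ be
horizontal, with $k=0$ allowed, and let $Z\in E_k$. The map
$\eta\mapsto\eta/(1+\ip\eta\zeta)$ is projective, so it takes lines to lines.
Therefore (\ref{cod2}), applied to $i$ and to $i'$, gives
$$Z\kappa_i\in\R(\kappa_i-\kappa_k)\ \ \mbox{if}\ k\neq i,\qquad
Z\kappa_i\in\R(\kappa_i+\kappa_k)\ \ \mbox{if}\ k\neq i'.$$
If $\kappa_k\in\R\kappa_i$, at least one of these applies, and
$Z\kappa_i\in\R\kappa_i$. Otherwise both apply, and $Z\kappa_i=0$. So
$\ell_i=\R\kappa_i$ is constant along the horizontal distribution. As this
distribution is bracket generating, $\ell_i$ is constant.

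The second claim follows from (\ref{cod2}), because
$\ell_i\cap\R(\eta_i-\eta_k)=0$.
\end{proof}

We may now write $\eta_i=e_i/r_i$ with a constant unit vector $e_i$ and a
nonvanishing function $r_i$, choosing $e_{i'}=e_i$. The relation
$\kappa_{i'}=-\kappa_i$ becomes
\begin{equation}\label{partner}
r_i+r_{i'}=-2\ip{e_i}\zeta=\mbox{constant}.
\end{equation}

\begin{lem}\label{split}
For each $i\neq0$ there is $k\neq0$ such that $\ell_k$ is neither equal nor
orthogonal to $\ell_i$.
\end{lem}

\begin{proof}
Suppose not, and put
$$G_1:=E_0\oplus\bigoplus_{\ell_k\neq\ell_i}E_k,\qquad
G_2:=E_0\oplus\bigoplus_{\ell_k=\ell_i}E_k.$$
View the parallel normal fields as maps $N\to V$. Then $G_1$ is the kernel of
the differential of $e_i$, and $G_2$ is the common kernel of the differentials
of the fields $v\perp e_i$. So both distributions are integrable. Since
$G_1+G_2=TN$, for any $x,y$ in a small open set the $G_1$-leaf of $x$ meets the
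$G_2$-leaf of $y$ at some point $z$. Hence
$$\ip{e_i(x)}{v(y)}=\ip{e_i(z)}{v(z)}=0.$$

Let $V_1$ be the span of the vectors $e_i(x)$, and let $V_2:=V_1^\perp$. Both
are nonzero, as $\dim\Sigma\geq2$. The normal spaces of $N$, and hence its
tangent spaces, split along $V_1\oplus V_2$. So $N$ is locally a product. The
$V_j$-component of the parallel field $\zeta$ depends only on the $j$-th factor.
Thus the submersion $N\to M$, $x\mapsto x-\zeta(x)$, is a product map, contrary
to the irreducibility of $M$.
\end{proof}

\begin{lem}\label{parallel}
$Z\eta_i=0$ for every $i$ and every $Z\in F$.
\end{lem}

\begin{proof}
Suppose that $Z\eta_i\neq0$ on an open set, where $Z$ is a section of $E_l$ and
$l\neq0$. We work on that set. Then $i\neq0$, $E_i$ is horizontal, and
$\ell_l=\ell_i$ by Lemma \ref{lines}. Choose $k$ as in Lemma \ref{split}, and
unit sections $X$ of $E_i$ and $Y$ of $E_k$.

We claim that $h(X,Y,U)=0$ for every section $U$ of every $E_j$. For $j=i$ or
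$j=k$ this follows from (\ref{cod1}), since $Y\eta_i=X\eta_k=0$. For any other
$j$, (\ref{cod1}) and the symmetry of $h$ give
$$h(X,Y,U)\in\R(\eta_i-\eta_k)\cap\R(\eta_j-\eta_k).$$
On the open set where this is nonzero, we have
$$\eta_j=c\,\eta_i+(1-c)\eta_k$$
for a smooth function $c$ omitting the values $0$ and $1$. In particular
$j\neq0$ and $\ell_j\neq\ell_i$, so $Z\eta_j=Z\eta_k=0$ by Lemma \ref{lines}.
Differentiate the relation along $Z$. The $\ell_k$-component gives $Zc=0$, and
then the $\ell_i$-component gives $Z\eta_i=0$. This contradiction proves the
claim.

By the claim and (\ref{cod1}), we have $\ip{\nabla_UX}Y=0$ for all $U$, as well
as $\nabla_XY\in E_k$ and $\nabla_YX\in E_i$. The Gauss equation therefore reads
$$\ip{\eta_i}{\eta_k}
=\ip{\nabla_X\nabla_YY-\nabla_Y\nabla_XY-\nabla_{[X,Y]}Y}{X}
=-\ip{\nabla_XX}{\nabla_YY}.$$
By (\ref{cod2}) and Lemma \ref{lines}, $\nabla_XX$ lies in
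$E_0\oplus\bigoplus_{\ell_j=\ell_i}E_j$. Its $E_0$-component is
$-\grad^0r_i/r_i$, where $\grad^0$ denotes the $E_0$-component of the gradient.
The corresponding statements hold for $Y$. Hence
$$\ip{e_i}{e_k}=-\ip{\grad^0r_i}{\grad^0r_k}.$$
By (\ref{partner}) we also have $Z\eta_{i'}\neq0$, so the same identity holds
with $i'$ in place of $i$. This substitution keeps the left side and, by
(\ref{partner}), changes the sign of the right side. Thus $\ip{e_i}{e_k}=0$,
contrary to the choice of $k$.
\end{proof}

\subsection{The isoparametric leaves}
We next recover the foliation from Lemma \ref{parallel}.

\begin{prop}\label{leaves}
After shrinking $N$, there are an isoparametric submanifold $P'\subset N$ of $V$
and a parallel subbundle $\mathcal L\subset\nu P'$ such that $N$ is an open part
of $\{p+x:p\in P',\ x\in\mathcal L_p\}$ and $\mathcal L\subset E_0$.
\end{prop}

\begin{proof}
For a section $T$ of $E_0$, define $C_T:F\to F$ by $C_TX:=(\nabla_XT)^F$. Then
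$C_T$ is symmetric if and only if $T\perp[F,F]$. For $X\in E_i$ and $Y\in E_j$
with $i,j\neq0$, the symmetry of $h$ gives
$$\ip{C_TX}Y\eta_j=-h(X,Y,T)=\ip{C_TY}X\eta_i.$$
Together with (\ref{cod1}), this shows that
\begin{equation}\label{scalar}
C_T=-(T\log|\eta_i|)\,I\ \ \mbox{on}\ E_i,\quad
\mbox{whenever}\ C_T\ \mbox{is symmetric}.
\end{equation}
Let $T'$ be another section of $E_0$. Then $\nabla_{T'}$ preserves $E_0$ and
$F$, and the curvature operator of the pair $(T',X)$ vanishes by the Gauss
equation. Applying this operator to $T$ and taking the $F$-component, we get
\begin{equation}\label{riccati}
C_{\nabla_{T'}T}=\nabla_{T'}(C_T)+C_TC_{T'}.
\end{equation}

Call a section of $F$ \emph{basic} if it projects to a vector field on the local
leaf space of $E_0$. Basic fields span $F$. Since the leaves of $E_0$ are
totally geodesic, the flow of a basic field maps leaves isometrically to leaves.
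Let $\mathcal H$ be spanned by the basic fields and their iterated brackets.
After shrinking $N$, it has constant rank and is integrable. A function is a
first integral of $\mathcal H$ exactly when it is constant along $F$. The
gradients of first integrals span $\mathcal L:=\mathcal H^\perp\subset E_0$.

Let $f,f'$ be first integrals, and put $Z:=\nabla_{\grad f'}\grad f$, a section
of $E_0$. We claim that $Z\in\mathcal L$. The operators $C_{\grad f}$ and
$C_{\grad f'}$ are symmetric, and they commute by (\ref{scalar}). So $C_Z$ is
symmetric by (\ref{riccati}), that is, $Z\perp[F,F]$. Let
$\theta:=\ip Z\cdot$ and let $X$ be basic. The flow of $X$ preserves $f$, $f'$
and the metrics of the leaves, so the Lie derivative $\mathrm{L}_X\theta$
vanishes on $E_0$. It also vanishes on $F$, because
$(\mathrm{L}_X\theta)(Y)=-\ip Z{[X,Y]}$ for sections $Y$ of $F$. The vector
fields $X$ with $\theta(X)=0$ and $\mathrm{L}_X\theta=0$ form a Lie algebra.
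Hence $\theta$ annihilates $\mathcal H$, as claimed.

It follows that $\mathcal L$ is autoparallel. Since $\mathcal L\subset E_0$, its
leaves are open parts of affine subspaces. It also follows that
$\Hess f(\mathcal L,\mathcal H)=0$. Let $P'$ be a leaf of $\mathcal H$. Then the
gradients of first integrals and the fields $v\in\Sigma$ are parallel normal
fields of $P'$ in $V$, and they span $\nu P'$.

It remains to show that the shape operator $S^N_v-\Hess f$ of $P'$ in the
direction $v+\grad f$ has constant eigenvalues. Note that $\Hess f(E_0,F)=0$. On
$E_i$ with $i\neq0$, the eigenvalue is
$$\ip{\eta_i}v+\ip{\grad f}{\grad\log|\eta_i|}$$
by (\ref{scalar}). The components of $\eta_i$ are first integrals by Lemma
\ref{parallel}. So this function is preserved by basic flows, and is constant on
$P'$. On $\mathcal H\cap E_0$, the eigenvalues are among those of
$-\Hess f|_{E_0}$. The characteristic polynomial of the latter is also preserved
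by basic flows. By continuity these eigenvalues are constant on $P'$ too.
\end{proof}

\subsection{The classification}
We can now prove the converse of Proposition \ref{austere}.

\begin{thm}\label{berger}
Let $M\subset V$ be an irreducible austere submanifold of codimension at least
two whose normal holonomy is not transitive on the unit normal sphere. Then,
after a translation, there are an isoparametric foliation of $V$ and an
admissible involution $\sigma$ such that
$$M\subset X_\sigma\quad\mbox{and}\quad\dim M=\dim X_\sigma.$$
Moreover, $\dim L^\perp$ is the cohomogeneity of the normal holonomy
representation of $M$.
\end{thm}

\begin{proof}
Take $P'$ from Proposition \ref{leaves}. By Terng's theorem we can choose the
origin and an orthogonal splitting $V=V'\oplus\fa_0\oplus\R^j$ so that $P'$ is
open in $P\times\{0\}\times\R^j$. Here $P$ is compact, full and isoparametric in
$V'$, and lies in a sphere about the origin. We have $V'\neq0$, since otherwise
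$N$ and $M$ would be affine and $M$ would be reducible. Thus $N$ is an open part
of
$$\{\hat z(p)+z_0+e:\ p\in P,\ (z,z_0)\in\widetilde L,\ e\in\R^j\}$$
for an affine subspace $\widetilde L\subset\fa\oplus\fa_0$ through $p_0$.
Parallel normal fields of $N$ are constant along $\mathcal L\subset E_0$, so
$\Sigma$ is identified with the space of vectors of $\fa\oplus\fa_0$ orthogonal
to $\widetilde L$.

Extend $w$ to $\fa\oplus\fa_0$ independently of $z_0$. By (I1), at the point of
$N$ corresponding to $x\in\widetilde L$ we have $\det(I-S^N_v)=w(x+v)/w(x)$. Put
$L:=\widetilde L-\zeta$. Then (\ref{focal}) and austerity give
$$w(y-v)=(-1)^{\deg\delta}\,w(y+v)$$
for all $v\in\Sigma$ and all $y$ in an open subset of $L$. So the reflection
$\sigma$ in $L$ satisfies $w\circ\sigma=\pm w$.

In particular $\sigma$ preserves the intersection $\fa_0$ of the mirrors, and it
has a fixed point there. Move the origin to that point. Then $\sigma$ is linear,
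it preserves $\fa$, and its restriction to $\fa$ is admissible. After shrinking
$N$, its image under $x\mapsto x-\zeta(x)$ is an open piece both of $M$ and of
$$M_D\times(L\cap\fa_0)\times\R^j$$
for some $D$. Irreducibility forces $V=V'$. Thus $\dim M=\dim X_\sigma$ and
$\dim L^\perp=\dim\Sigma$. Since $X_\sigma$ is algebraic and the original
submanifold $M$ is connected and analytic, all of it lies in $X_\sigma$.
\end{proof}

\begin{thm}\label{flat}
Let $M\subset V$ be an irreducible austere submanifold with flat normal bundle
and codimension at least two. Then $M$ is congruent to a piece, of full
dimension, of one of the following cones:
\begin{itemize}
\item[(1)] $X_{n,\F}$, with $n\geq5$ and $\F=\R,\mathbb C,\mathbb H$;
\item[(2)] $X_\sigma$, where $\sigma$ is the diagram involution for the isotropy
representation of $F_4/\operatorname{Sp}(3)\operatorname{Sp}(1)$ or
$E_6/\operatorname{Sp}(4)$, or for the adjoint representation of $F_4$ or $E_6$;
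\item[(3)] the cone of Example \ref{ex}\,{\rm(4)}, for two foliations with the
same connected Coxeter graph of rank at least two and the same multiplicities.
\end{itemize}
Conversely, on a dense open subset each of these cones is austere with flat
normal bundle, and its codimension is as in Table \ref{list}.
\end{thm}

\begin{proof}
Here $\Phi$ is trivial, and we take $\zeta=0$ in the preceding proof. Then
$p_0\in L$, so $\sigma$ is a diagram involution. The codimension $\dim L^\perp$
is the number of pairs of vertices of the Coxeter graph exchanged by $\sigma$.
By (I4) and irreducibility, $\sigma$ acts transitively on the components of the
graph. If there are two components, we obtain (3).

If the graph is connected, it has an involution moving at least four vertices.
So it is $A_r$ with $r\geq4$, $F_4$ or $E_6$, and by (I4) the foliation comes
from an irreducible symmetric space. We read off the multiplicities from the
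classification of these spaces \cite[Chapter X]{Helgason}. They are $1$, $2$ or
$4$ for $A_r$, which gives (1). They are $1$ or $2$ for $E_6$. For $F_4$ the two
multiplicities must be equal, which leaves $(1,1)$ and $(2,2)$. This gives (2).
The converse is Proposition \ref{austere}.
\end{proof}

\begin{rem}
The factors of an austere product are austere, and flatness of the normal bundle
also passes to factors. So near a generic point, an arbitrary austere
submanifold with flat normal bundle is a product of an affine subspace, austere
hypersurfaces, and cones from Theorem \ref{flat}. We do not classify
hypersurfaces or submanifolds with transitive normal holonomy. These include
minimal surfaces in $\R^3$ and complex hypersurfaces, which depend on arbitrary
holomorphic functions.
\end{rem}

\section{Area-minimizing cones $X_\sigma$}\label{sec-min}

In this section $\sigma$ is any diagram involution, $D:=L\cap\mathcal C$ and
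$M:=M_D$.

\subsection{The mirrors in $L$}
Let $\mathcal R$ be the set of hyperplanes of $L$ cut out by the mirrors of $W$.
For $a\in\mathcal R$, let $n_a\in L$ be the unit normal of $a$ for which
$d_a:=\ip{n_a}\cdot$ is positive on $D$. Put
$$R_a:=\{\alpha\in R:\alpha\perp a\},\qquad g_a:=\#R_a.$$
The first two parts of the next lemma are the classical folding construction
(cf. \cite{Steinberg}).

\begin{lem}\label{fold}
Let $a\in\mathcal R$.
\begin{itemize}
\item[(1)] The elements of $R_a$ have a common multiplicity $m_a$. For some unit
vector $u_a\in L^\perp$, they are
$$\sin\theta_j\,n_a+\cos\theta_j\,u_a,\qquad
\theta_j=\frac{(2j-1)\pi}{2g_a},\quad1\leq j\leq g_a.$$
\item[(2)] The reflection of $L$ in $a$ is the restriction of an element of $W$.
Hence $\mathcal R$ is the set of mirrors of a reflection group $W_L$ with
chamber $D$, and $W_L$ preserves the numbers $g_a$ and $m_a$.
\item[(3)] If $g_a\geq3$ and $m_a\geq3$, then $g_a=3$ and $m_a\in\{4,8\}$.
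\end{itemize}
\end{lem}

\begin{proof}
$R_a$ is a positive system for the pointwise stabilizer of $a$ in $W$, and
$\sigma$ preserves it. So $\sigma$ permutes its simple roots, which form a basis
of $U:=\operatorname{Span}R_a$. The fixed space of $\sigma$ in $U$ is the
projection of $U$ to $L$, namely $\R n_a$. Hence the simple roots form a single
orbit. Either $R_a=\{n_a\}$, or the stabilizer is dihedral and $\sigma$
exchanges the two walls of its chamber. This gives (1).

The longest element of the stabilizer fixes $a$ pointwise and sends $n_a$ to
$-n_a$, which gives (2).

By (I3), if $g_a\geq2$ there is an isoparametric hypersurface of a sphere with
$g_a$ principal curvatures, all of multiplicity $m_a$. Then $g_a\in\{2,3,4,6\}$
by M\"unzner \cite{Mun}. We have $m_a\in\{1,2,4,8\}$ for $g_a=3$ by Cartan
\cite{Cartan}, and $m_a\leq2$ for $g_a=4,6$ by Abresch \cite{Abresch}. This
gives (3).
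\end{proof}

By part (2), $X_\sigma$ is the closure of $M$. Orient $M\cong P\times D$, and
regard $X_\sigma$ as the push-forward of $P\times D$ by the proper map $\Psi$.
This is a locally integral current. It has no boundary, because $\Psi$ has rank
less than $\dim M-1$ on each face of $P\times\partial D$. We call $X_\sigma$
\emph{area-minimizing} if its restriction to every ball about the origin has
least mass among compactly supported integral currents with the same boundary.

The volume form of $M$ is $\vol_M=\vol_P\wedge\,\mu$, where
$$\mu:=w(x)\,dx,\qquad
w(x)=\mbox{const}\cdot\prod_{a\in\mathcal R}d_a(x)^{g_am_a}\quad(x\in D).$$
By part (1), the following two conditions are equivalent:
\begin{equation}\label{three}
m_\alpha\geq3\ \mbox{whenever}\ \sigma\alpha\neq\alpha;\qquad
m_a\geq3\ \mbox{whenever}\ g_a\geq2.
\end{equation}

\subsection{An area-nonincreasing retraction}
Assume (\ref{three}), so that all $g_a\leq3$. On $D$ we define
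$$k_a:=\sqrt{\frac{m_ag_a(g_a-1)}6},\qquad
b:=\sum_a\frac{k_a}{d_a}\,n_a,\qquad Q:=\sum_a\frac{k_a^2}{d_a^2}.$$
Some $k_a$ is positive, because $\sigma\neq I$.

\begin{lem}\label{field}
We have
$$|b|^2=Q,\qquad \operatorname{div}_\mu b\geq5Q,\qquad b(Q)\leq0.$$
Moreover, if $x\in D$, $y\in L^\perp$ and $s:=|y|^2Q(x)<1$, then
$x+y\in\mathcal C$ and
\begin{equation}\label{weight}
w(x+y)\geq(1-s)^3w(x).
\end{equation}
\end{lem}

\begin{proof}
For $W_L$-invariant families of numbers $c_a$ and $c'_a$, we have the classical
identity (cf. \cite{Dunkl})
$$\sum_{a\neq a'}c_ac'_{a'}\frac{\ip{n_a}{n_{a'}}}{d_ad_{a'}}=0.$$
Indeed, the left side multiplied by $\prod_ad_a$ is an anti-invariant polynomial
of degree less than $\#\mathcal R$, and so it vanishes. The identity gives
$|b|^2=Q$ and
$$\operatorname{div}_\mu b=\operatorname{div}b+\ip b{\grad\log w}
=\sum_a\frac{k_a(g_am_a-1)}{d_a^2}.$$
So the second assertion follows from $g_am_a-1\geq5k_a$. For $g_a=1$ this is
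trivial. For $g_a=2$ it is $(m_a-3)(12m_a-1)\geq0$. For $g_a=3$ it is
$(3m_a-1)^2\geq25m_a$, which holds as $m_a\geq4$.

The field $b$ is the gradient of the concave function
$\psi:=\sum_ak_a\log d_a$. Hence $b(Q)=2\Hess\psi(b,b)\leq0$.

Finally, put $\varepsilon_a:=k_a^2|y|^2/d_a^2$, so that
$\sum_a\varepsilon_a=s$. By Lemma \ref{fold}, for $g_a\in\{2,3\}$ we have
$$\prod_{\alpha\in R_a}\frac{\ip\alpha{x+y}}{\ip\alpha x}
=1-\frac{g_a(g_a-1)}2\,\frac{\ip{u_a}y^2}{d_a^2}
\geq1-\frac{3\varepsilon_a}{m_a}>0.$$
For $g_a=1$ the product is $1$. Bernoulli's inequality gives
$(1-3\varepsilon_a/m_a)^{m_a}\geq(1-\varepsilon_a)^3$, and
$\prod_a(1-\varepsilon_a)\geq1-s$. This proves (\ref{weight}). In particular $w$
has no zero on the segment from $x$ to $x+y$, so $x+y\in\mathcal C$.
\end{proof}

\begin{prop}\label{retraction}
Under (\ref{three}), there are an open set $\mathcal O$ with
$M\subset\mathcal O\subset V$ and a smooth retraction $\Pi:\mathcal O\to M$ with
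the following properties.
\begin{itemize}
\item[(1)] For every compact $K\subset M$, the set $\Pi^{-1}(K)$ is closed in $V$.
\item[(2)] $|\Pi^*\vol_M|\leq1$, with strict inequality outside $M$.
\end{itemize}
\end{prop}

\begin{proof}
On $D\times\R$, with coordinates $(x,t)$, put
$$s:=tQ(x),\qquad Y:=b+(1-s)\,\partial_t.$$
Let $\Theta(c,u)=(x(u),t(u))$, $u\geq0$, be the trajectory of $Y$ from $(c,0)$.

We first check that it exists for all $u\geq0$. We have
\begin{equation}\label{escape}
|x(u)|^2=|c|^2+2u\sum_ak_a.
\end{equation}
The function $Q$ does not increase along the trajectory, so $x$ stays away from
the mirrors with $k_a>0$. Off these mirrors $b$ is smooth and
$W_L$-equivariant. It is therefore tangent to the other mirrors, and $x$ cannot
reach them in finite time. The equation for $t$ is linear, so the trajectory
exists for all $u\geq0$. As long as $t\geq0$,
$$\frac{d}{du}(1-s)=-Q(1-s)-t\,b(Q)\geq-Q(1-s).$$
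Hence $s<1$ for all $u\geq0$, and $t$ is strictly increasing.

Since $Y$ is transverse to $D\times\{0\}$, the map $\Theta$ is thus a
diffeomorphism of $D\times[0,\infty)$ onto a relatively open subset $O$ of
$D\times[0,\infty)$, on which $0\leq s<1$. Define $\pi:O\to D$ by
$\pi(\Theta(c,u)):=c$. For $x\in D$ and $y\in L^\perp$, set
$$\mathcal O:=\{\Psi(p,x+y):p\in P,\ (x,|y|^2)\in O\},$$
$$\Pi(\Psi(p,x+y)):=\Psi(p,\pi(x,|y|^2)).$$
By Lemma \ref{field} and (I2), $\mathcal O$ is open and $\Pi$ is a well-defined
smooth retraction. By (\ref{escape}) and the compactness of $P$, the set
$\Pi^{-1}(K)$ meets each closed ball in a compact set. This proves (1).

For (2), consider on $O$ the form
$$\omega:=(1-s)^4\,\iota_Y(dt\wedge\mu)
=(1-s)^5\mu-(1-s)^4\,dt\wedge\iota_b\mu.$$
By Lemma \ref{field}, $d\omega=\rho\,dt\wedge\mu$ with
$$\rho=(1-s)^4(\operatorname{div}_\mu b-5Q)-4t(1-s)^3\,b(Q)\geq0.$$
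The form $\pi^*\mu$ is closed, nowhere zero, and annihilated by $\iota_Y$. So
$\pi^*\mu=\phi\,\omega$ for a function $\phi$ with $\phi=1$ at $t=0$ and
$$(1-s)^4\,Y\phi=-\rho\,\phi.$$
Therefore $0<\phi\leq1$.

Now substitute $t=|y|^2$. The two terms of $\omega$ become orthogonal forms on
an open subset of $\fa$, and $|dt|^2|b|^2=4s$. Hence, by (\ref{weight}),
$$|\omega|=(1-s)^4\sqrt{(1-s)^2+4s}\ w(x)=(1-s)^4(1+s)\,w(x)
\leq(1-s^2)\,w(x+y).$$
The two factors of $P\times\mathcal C$ are orthogonal for the metric induced by
$\Psi$, and $\vol_P$ has norm $1/w(x+y)$ at $\Psi(p,x+y)$. Since
$\Pi^*\vol_M=\vol_P\wedge\,\phi\,\omega$, we conclude that
$|\Pi^*\vol_M|\leq1-s^2$.
\end{proof}

\subsection{The minimizing cones}
The condition (\ref{three}) turns out to be necessary as well.

\begin{thm}\label{minimizing}
For a diagram involution $\sigma$ of any isoparametric foliation, the following
are equivalent:
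\begin{itemize}
\item[(1)] $X_\sigma$ is area-minimizing;
\item[(2)] $M=M_D$ is stable under compactly supported variations;
\item[(3)] $m_\alpha\geq3$ for every $\alpha\in R$ with $\sigma\alpha\neq\alpha$.
\end{itemize}
In this case the restriction of $X_\sigma$ to a ball about the origin is the
only minimizer with its boundary.
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (3). Let $T$ be the restriction of $X_\sigma$ to a ball $B$ about the
origin, and let $T'$ be a compactly supported integral current with
$\partial T'=\partial T$. Take $\chi\in C_c^\infty(M)$ with $0\leq\chi\leq1$. By
Proposition \ref{retraction}(1), the form $\Omega:=\Pi^*(\chi\vol_M)$ extends by
zero to a smooth closed form on all of $V$. It is then exact, and so
$$\int_{M\cap B}\chi=T(\Omega)=T'(\Omega)
\leq\int_{\mathcal O}|\Pi^*\vol_M|\,d\|T'\|\leq\mathbf M(T').$$
Letting $\chi$ increase to $1$ gives $\mathbf M(T)\leq\mathbf M(T')$, which is
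(1). If equality holds, then $\|T'\|$ is concentrated on $M$ by Proposition
\ref{retraction}(2). By the constancy theorem, the cycle $T'-T$ is a constant
multiple of $M$. It has compact support, so $T'=T$.

Now suppose that (3) fails. Then some $a\in\mathcal R$ has $g:=g_a\geq2$ and
$m:=m_a\leq2$. By Lemma \ref{fold}(2), we may take $a$ to be a wall of $D$. The
unit normal field $\hat u_a$ is parallel. By (\ref{curv}) and Lemma
\ref{fold}(1),
$$|S_{\hat u_a}|^2\geq\frac m{d_a^2}\sum_{j=1}^g\cot^2\theta_j
=\frac{mg(g-1)}{d_a^2}.$$
For $f\in C^\infty_c(D)$, the second variation of area along $f\hat u_a$ is thus
at most
\begin{equation}\label{second}
\vol(P)\int_D\Big(|\grad f|^2-\frac{mg(g-1)}{d_a^2}f^2\Big)w\,dx.
\end{equation}
For $m=1,2$ and $g\geq2$, we have $mg(g-1)>(gm-1)^2/4$. The right side is the
best constant in Hardy's inequality for the weight $t^{gm}$ on $(0,\infty)$. So
there is $f_1\in C_c^\infty(0,\infty)$ with
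$$\int_0^\infty\Big(f_1'^2-\frac{mg(g-1)}{t^2}f_1^2\Big)t^{gm}\,dt<0.$$
Near a point of $a\cap\overline D$ lying on no other member of $\mathcal R$, the
weight $w$ is $d_a^{gm}$ times a smooth positive function. Take
$f=f_1(d_a/\epsilon)f_2$, where $f_2$ is the pull-back of a fixed nonzero cutoff
function on $a$ supported near that point. Then (\ref{second}) equals
$-c\,\epsilon^{gm-1}+O(\epsilon^{gm})$ with $c>0$. So (2) fails.
\end{proof}

Applying the theorem to Example \ref{ex}\,(1) answers the Question.

\begin{cor}\label{matrices}
For every $n\geq3$, the cone $X_{n,\mathbb H}$ is area-minimizing, while
$X_{n,\R}$ and $X_{n,\mathbb C}$ are unstable.
\end{cor}

The remaining entries in the last column of Table \ref{list} follow in the same
way. The result can also be stated without reference to the foliation.

\begin{cor}
An irreducible austere submanifold with flat normal bundle and codimension at
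least two is a piece of an area-minimizing cone of the same dimension whenever
its nonzero principal normals have multiplicity at least three at generic
points. Otherwise the cone containing it in Theorem \ref{flat} is unstable.
\end{cor}

\begin{proof}
By (\ref{curv}), the nonzero principal normals over $z\in D$ are the projections
of $-\alpha/\ip\alpha z$ to $L^\perp$, for $\sigma\alpha\neq\alpha$. If those of
$\alpha$ and $\beta$ agree for an open set of $z$, then $\alpha$ and $\beta$ are
proportional, and hence equal. So the generic multiplicities are the numbers
$m_\alpha$ in Theorem \ref{minimizing}(3).
\end{proof}

\begin{rem}
Theorem \ref{minimizing} does not cover the cones $X_\sigma$ for which $L$ lies
in a mirror. These include the determinantal varieties of Example
\ref{ex}\,(3), for which we refer to \cite{KL}.
\end{rem}

\end{document}
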